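\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PV}{P.V.}

\title[A short proof of the regularity of radial stable solutions]{A short proof of the regularity of radial stable solutions for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stable, radially decreasing $H^s$ solutions of
\[
\fl u=f(u)\ \text{ in } B_1,\qquad u=0\ \text{ in }\R^n\setminus B_1,
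\]
with $s\in(0,1)$ and $f$ nondecreasing. A theorem of Sanz-Perela states that they are bounded if $2\le n<2(s+2+\sqrt{2(s+1)})$, and limits their growth at the origin in higher dimensions. The same conclusions follow for the extremal solution.

We give a short proof of this theorem. A reflection bounds the oscillation of $u$ in an annulus directly by the quantity that stability controls, so that the estimate needs no Riesz potential, Harnack inequality or Schauder theory. The proof also gives the endpoint growth rate and a constant independent of $f$, and it applies to $f\in C^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $s\in(0,1)$. This note concerns pointwise bounds for stable solutions of the Dirichlet problem
\begin{equation}\label{eq:P}
\left\{\begin{array}{rcll}
\fl u&=&f(u)&\text{in } B_1,\\
u&=&0&\text{in }\R^n\setminus B_1
\end{array}\right.
\end{equation}
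in the unit ball. Here
\[
\fl u(x)=c_{n,s}\PV\int_{\R^n}\frac{u(x)-u(z)}{|x-z|^{n+2s}}\dd z,
\]
normalized to have Fourier symbol $|\xi|^{2s}$. By a \emph{weak solution} we mean a function $u\in L^1(\R^n)$ that vanishes outside $B_1$ and satisfies $f(u)\in L^1_{\rm loc}(B_1)$ and
\begin{equation}\label{eq:weak}
\int u\,\fl\zeta\dd x=\int f(u)\zeta\dd x\qquad\text{for all }\zeta\in C_c^\infty(B_1).
\end{equation}
Weak solutions in the sense of \cite{RS,SP} have these properties.

The interest in such bounds comes from the family of problems
\begin{equation}\label{eq:Plambda}
\left\{\begin{array}{rcll}
\fl u&=&\lambda f(u)&\text{in } B_1,\\
u&=&0&\text{in }\R^n\setminus B_1,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{eq:f}
f\in C^1([0,\infty)),\qquad f'\ge0,\qquad f(0)>0,\qquad \lim_{t\to\infty}f(t)/t=\infty.
\end{equation}
Ros-Oton and Serra \cite[Proposition~1.2]{RS} showed that there is a threshold $\lambda^*\in(0,\infty)$ with the following properties. For $0<\lambda<\lambda^*$, problem \eqref{eq:Plambda} has a minimal classical solution $u_\lambda\in H^s(\R^n)\cap L^\infty(\R^n)$, and this solution is stable. As $\lambda\uparrow\lambda^*$, the functions $u_\lambda$ increase to a weak solution $u^*\in L^1(\R^n)$ of the problem with $\lambda=\lambda^*$. Beyond $\lambda^*$ there is no classical solution. One calls $u^*$ the \emph{extremal solution}. Whether it is bounded is the fractional version of a question of Brezis and V\'azquez \cite{BV}.

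Most answers require some structure of $f$. The first ones, in \cite{RS}, include boundedness for convex $f$ when $n<4s$, and Ros-Oton \cite{RO} reached $n\le7$ for $f(u)=e^u$. For nonnegative convex $f$, interior H\"older estimates without symmetry were proved by Cabr\'e and Sanz-Perela \cite{CSP} when $s=1/2$ and $n\le4$, and recently by Xiao \cite{Xiao} in the optimal range of $n$ and $s$. For general nondecreasing $f$ in the ball, the reference result is due to Sanz-Perela \cite{SP}, who built on the work of Capella, D\'avila, Dupaigne and Sire \cite{CDDS} for the spectral fractional Laplacian. It assumes no convexity, and so it is not contained in \cite{CSP,Xiao}. Our purpose is to give a short proof of it.

Set
\[
N_s:=2\big(s+2+\sqrt{2(s+1)}\big),\qquad \mu_*:=\frac n2-s-1-\sqrt{n-1}.
\]
Since $2\mu_*=(\sqrt{n-1}-1)^2-2(s+1)$, the numbers $\mu_*$ and $n-N_s$ have the same sign. The following is Theorem~1.1 of \cite{SP}, where $f\in C^2$ is also assumed.

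\begin{theorem}\label{th:extremal}
Let $n\ge2$, $s\in(0,1)$, and let $f$ satisfy \eqref{eq:f}. The extremal solution $u^*$ of \eqref{eq:Plambda} is radial and strictly decreasing in $0<|x|<1$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $n<N_s$, then $u^*\in L^\infty(B_1)$.
\item If $n\ge N_s$ and $\mu>\mu_*$, then $u^*(x)\le C|x|^{-\mu}$ in $B_1$ for some constant $C$.
\end{enumerate}
\end{theorem}

Case (i) includes $2\le n\le6$ for every $s$. We do not enlarge this range of dimensions.

Theorem~\ref{th:extremal} rests on an estimate for stable solutions. We write
\[
\langle u,\phi\rangle_s:=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}\phi\dd x,\qquad [\phi]_s^2:=\langle\phi,\phi\rangle_s,\qquad \|u\|_1:=\|u\|_{L^1(\R^n)}.
\]
A weak solution of \eqref{eq:P} is \emph{stable} if
\begin{equation}\label{eq:stable}
\int_{B_1}f'(u)\phi^2\dd x\le[\phi]_s^2\qquad\text{for all }\phi\in H^s(\R^n)\text{ vanishing outside }B_1.
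\end{equation}
We call $u$ \emph{radially decreasing} if it is a nonincreasing function of $|x|\in(0,\infty)$, and we then write $u(r)$ for its value on $\{|x|=r\}$. Such a solution is nonnegative, and it is bounded outside every neighborhood of the origin.

\begin{theorem}\label{th:main}
Let $n\ge2$, $s\in(0,1)$, and let $f\in C^1([0,\infty))$ be nondecreasing. Let $u\in H^s(\R^n)$ be a stable, radially decreasing weak solution of \eqref{eq:P}. Then, for $0<|x|<1$,
\begin{equation}\label{eq:main}
u(x)\le C\|u\|_1\cdot
\begin{cases}
1&\text{if } n<N_s,\\
\log(2/|x|)&\text{if } n=N_s,\\
|x|^{-\mu_*}&\text{if } n>N_s,
\end{cases}
\end{equation}
where $C$ depends only on $n$ and $s$.
\end{theorem}

This contains Theorem~1.2 of \cite{SP}. There $f$ is $C^2$, the constant may depend on $f$, and the bound for $n\ge N_s$ is $C|x|^{-\mu}$ with any $\mu>\mu_*$.

As in \cite{CDDS,SP}, we use the Caffarelli--Silvestre extension $v(x,y)$ of $u$ to the half-space $\R^{n+1}_+=\R^n\times(0,\infty)$. We put $\rho=|x|$, write $v_\rho$ for the derivative in $\rho$, and integrate against the measure
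\[
\mathrm{d}m:=d_s\,y^{1-2s}\dd x\dd y,
\]
where $d_s>0$ is the constant of Lemma~\ref{le:extension}. From now on, $C$ denotes constants that depend only on $n$ and $s$.

Stability gives information on $v_\rho$, and the problem is to turn it into information on $u$. In \cite{CDDS,SP} this is done through the Riesz potential of $f(u)$. An integration by parts in the half-space relates that potential to $v_\rho$, but it also produces a term containing $v_y$. This term is absorbed by means of a kernel identity, whose constant must be shown to be smaller than one. The lateral boundary terms require a pointwise gradient bound, which is derived in \cite{SP} from a Harnack inequality. The recent radial estimates of Zhang, Zhong, Wang and Chen \cite{ZZWC} for singular nonlinearities also pass through weighted integrals of $f(u)$.

We replace this part of the argument by the inequality
\begin{equation}\label{eq:osc}
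\big(u(r)-u(3r)\big)^2\le Cr^{2s-n}\int_{\{r<\rho<3r\}}v_\rho^2\dm.
\end{equation}
It holds for all radially decreasing functions, whether or not they solve an equation, and it follows from one reflection. It remains to estimate its right-hand side.

\begin{proposition}\label{pr:decay}
Under the hypotheses of Theorem~\ref{th:main}, the extension $v$ of $u$ satisfies
\[
\int_{\{r<\rho<3r\}}v_\rho^2\dm\le C\|u\|_1^2\,r^{2+2\sqrt{n-1}}\qquad\text{for }0<r\le1/6.
\]
\end{proposition}

Together, the two estimates give $u(r)-u(3r)\le C\|u\|_1r^{-\mu_*}$, and Theorem~\ref{th:main} follows by summing a geometric series.

\begin{remark}
Several ingredients are borrowed. Testing stability with the radial derivative is the idea of Cabr\'e and Capella \cite{CC}, who proved boundedness for $s=1$ and $n\le9$ in the radial case (the symmetry was later removed in \cite{CFRS}). The resulting inequality for the extension, Lemma~\ref{le:hardy} below, is from \cite{CDDS,SP}; we include a proof. That weak horizontal differentiation allows $f\in C^1$ is also observed in \cite{ZZWC}. Using a test function adapted to each scale, and then adding oscillations over annuli, is the method of Villegas \cite{Vil}, who proved the analogue of \eqref{eq:main} for $s=1$. The reflection identity \eqref{eq:reflection} is familiar from the method of moving planes for nonlocal operators. What we add is its use to obtain \eqref{eq:osc}, which carries Villegas's method over to $s<1$, and the observation that an energy estimate can replace the pointwise gradient bound.
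\end{remark}

Section~\ref{se:extension} recalls the extension. Section~\ref{se:prelim} contains two estimates that do not use stability, one of which is \eqref{eq:osc}. We prove Proposition~\ref{pr:decay} in Section~\ref{se:decay}, and the two theorems in Section~\ref{se:main}.

\section{The extension problem}\label{se:extension}

We need only the definition of the extension and its weak formulation. The extension of $u\in H^s(\R^n)\cap L^1(\R^n)$ is
\[
v(\cdot,y):=P_y*u,\qquad P_y(x):=p_{n,s}\frac{y^{2s}}{(|x|^2+y^2)^{(n+2s)/2}},\qquad \int P_y\dd x=1.
\]
It is smooth for $y>0$. Let $X$ be the Hilbert space of functions $\Phi$ on $\R^{n+1}_+$ with $\Phi,\nabla\Phi\in L^2(m)$.

\begin{lemma}[see \cite{CS,FF}]\label{le:extension}
For a suitable constant $d_s>0$ in the definition of $m$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The trace on $\{y=0\}$ is a bounded linear map $\tr:X\to H^s(\R^n)$, and $[\tr\Phi]_s^2\le\int|\nabla\Phi|^2\dm$.
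\item The extension $v$ of $u\in H^s(\R^n)\cap L^1(\R^n)$ belongs to $X$, has trace $u$, and satisfies $\int\nabla v\cdot\nabla\Phi\dm=\langle u,\tr\Phi\rangle_s$ for all $\Phi\in X$.
\end{enumerate}
\end{lemma}

Part (b) is usually stated with only $\nabla v\in L^2(m)$. That also $v\in L^2(m)$ follows from $n>2-2s$ and Young's inequality, which gives $\|v(\cdot,y)\|_{L^2}^2\le\min\{\|u\|_{L^2}^2,\,Cy^{-n}\|u\|_1^2\}$. Applying the boundedness of the trace to $\Phi(tx,ty)$, we also have
\begin{equation}\label{eq:trace}
\int(\tr\Phi)^2\dd x\le C\int\big(t^{2s}|\nabla\Phi|^2+t^{2s-2}\Phi^2\big)\dm\qquad\text{for all }t>0.
\end{equation}

By a \emph{cut-off} we mean a Lipschitz function $\eta(\rho)$ with compact support in $(0,1)$. We regard it as a function of $x$, or of $(x,y)$. The equation will mostly be used through the following standard identity.

\begin{lemma}\label{le:identity}
Let $\eta$ be a cut-off, and let $w\in H^s(\R^n)\cap L^1(\R^n)$ have extension $W$. Suppose that, in a neighborhood of the support of $\eta$, we have $\fl w=g$ in the sense of distributions, with $g$ bounded. Then
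\[
\int|\nabla(\eta W)|^2\dm=\int W^2|\eta'|^2\dm+\int g\,w\,\eta^2\dd x.
\]
\end{lemma}

\begin{proof}
Testing the equation with mollifications of $\eta^2w\in H^s(\R^n)$ gives $\langle w,\eta^2w\rangle_s=\int gw\eta^2\dd x$. Now take $\Phi=\eta^2W$ in Lemma~\ref{le:extension}(b), and note that $\nabla W\cdot\nabla(\eta^2W)=|\nabla(\eta W)|^2-W^2|\eta'|^2$.
\end{proof}

\section{Preliminary results: two estimates without stability}\label{se:prelim}

The first estimate of this section compares $u$ with $v_\rho$. The second bounds the energy of $v$ over a fixed annulus.

\begin{lemma}\label{le:osc}
Let $u\in H^s(\R^n)\cap L^1(\R^n)$ be radially decreasing, with extension $v$. Then $v(\cdot,y)$ is radially decreasing for each $y>0$, and \eqref{eq:osc} holds for all $r>0$.
\end{lemma}

\begin{lemma}\label{le:outer}
Let $f\in C^1([0,\infty))$ be nondecreasing, and let $u\in H^s(\R^n)$ be a radially decreasing weak solution of \eqref{eq:P}, with extension $v$. Then
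\[
\int_{\{1/2<\rho<3/4\}}|\nabla v|^2\dm\le C\|u\|_1^2.
\]
\end{lemma}

Fix a unit vector $e$ and numbers $0\le p<q$. Let $H=\{z: z\cdot e<(p+q)/2\}$, and let $\bar z$ be the mirror image of $z$ in $\partial H$. This reflection exchanges $pe$ and $qe$. Hence, for a radial kernel $k$, the substitution $z\mapsto\bar z$ in $\R^n\setminus H$ gives
\begin{equation}\label{eq:reflection}
(k*w)(pe)-(k*w)(qe)=\int_H\big(k(z-pe)-k(z-qe)\big)\big(w(z)-w(\bar z)\big)\dd z,
\end{equation}
provided that the two convolutions converge absolutely. For $z\in H$ we have $|z-pe|<|z-qe|$ and $|z|<|\bar z|$. Thus both factors in the integral are nonnegative when $k$ and $w$ are radially decreasing.

\begin{proof}[Proof of Lemma~\ref{le:osc}]
The function $v(\cdot,y)$ is radial, and \eqref{eq:reflection} with $k=P_y$ and $w=u$ shows that it is radially decreasing.

Now take $p=r$ and $q=3r$, and keep only the integral over $B_r\subset H$. For $z\in B_r$ we have $|\bar z|>3r$, and so $u(z)-u(\bar z)\ge u(r)-u(3r)$. By the scaling of $P_y$,
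\[
\kappa(y/r)\big(u(r)-u(3r)\big)\le v(re,y)-v(3re,y),
\]
where
\[
\kappa(t):=\int_{B_1}\big(P_t(z-e)-P_t(z-3e)\big)\dd z>0.
\]
The Cauchy--Schwarz inequality then yields
\[
\kappa(y/r)^2\big(u(r)-u(3r)\big)^2\le 2r\int_r^{3r}v_\rho^2\dd\rho\le Cr^{2-n}\int_{B_{3r}\setminus B_r}v_\rho^2\dd x.
\]
Multiply by $y^{1-2s}$ and integrate over $r<y<2r$. The left-hand side becomes $\big(u(r)-u(3r)\big)^2r^{2-2s}\int_1^2\kappa(t)^2t^{1-2s}\dd t$, and \eqref{eq:osc} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:outer}]
We claim that, for $1/4\le\rho<1$,
\begin{equation}\label{eq:away}
0\le v\le C\|u\|_1(1+y)^{-n}\qquad\text{and}\qquad f(u)\le C\|u\|_1.
\end{equation}
Indeed, $v(\cdot,y)$ is radially decreasing and has integral $\|u\|_1$, so $v\le C\rho^{-n}\|u\|_1$. Also $v\le\|P_y\|_{L^\infty}\|u\|_1=Cy^{-n}\|u\|_1$. This proves the first bound. For the second, fix $\zeta\in C_c^\infty(B_{1/4})$ with $\zeta\ge0$ and $\int\zeta\dd x=1$. Since $f(u)$ is nonincreasing in $\rho$, equation \eqref{eq:weak} gives
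\[
f(u(\rho))\le\int f(u)\zeta\dd x=\int u\,\fl\zeta\dd x\le C\|u\|_1.
\]

Now fix a cut-off $0\le\eta\le1$ that equals $1$ on $[1/2,3/4]$ and is supported in $[1/4,7/8]$. Lemma~\ref{le:identity} with $w=u\ge0$, together with \eqref{eq:away}, gives
\[
\int|\nabla(\eta v)|^2\dm\le C\|u\|_1^2\int_0^\infty\frac{y^{1-2s}}{(1+y)^{2n}}\dd y+C\|u\|_1\int u\dd x\le C\|u\|_1^2.\qedhere
\]
\end{proof}

\section{Decay of the energy. Proof of Proposition~\ref{pr:decay}}\label{se:decay}

Stability is used only in the next lemma. We differentiate the equation by difference quotients, so that no regularity of $u$ has to be known in advance.

\begin{lemma}\label{le:hardy}
Assume the hypotheses of Theorem~\ref{th:main}. If $\eta(\rho)\ge0$ is Lipschitz on $[0,\infty)$ and vanishes at $\rho=0$ and for $\rho\ge1$, then
\begin{equation}\label{eq:hardy}
(n-1)\int v_\rho^2\,\frac{\eta^2}{\rho^2}\dm\le\int v_\rho^2\,|\eta'|^2\dm.
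\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\eta$ is a cut-off. Indeed, $(\eta-\varepsilon)_+$ is a cut-off, its derivative is bounded by $|\eta'|$, and it increases to $\eta$ as $\varepsilon\downarrow0$.

\textbf{Step 1.} Fix $i\in\{1,\dots,n\}$, and let $D_h$ be the difference quotient of step $h$ in the variable $x_i$. For small $h$ we have $\fl D_hu=D_h(f(u))$ near the support of $\eta$, and the extension of $D_hu$ is $D_hv$. By Lemma~\ref{le:identity},
\begin{equation}\label{eq:quotient}
\int|\nabla(\eta D_hv)|^2\dm=\int(D_hv)^2|\eta'|^2\dm+\int D_h(f(u))\,D_hu\;\eta^2\dd x.
\end{equation}
We let $h\to0$. Since $v\in X$, we have $D_hv\to v_{x_i}$ in $L^2(m)$. Since $u$ is bounded near the support of $\eta$, the last term in \eqref{eq:quotient} is at most $L\int(\eta D_hu)^2\dd x$, with $L$ independent of $h$. By \eqref{eq:trace} with $\Phi=\eta D_hv$ and a small fixed $t$, this is at most half the left-hand side of \eqref{eq:quotient} plus a bounded quantity. Hence $\eta D_hv$ is bounded in $X$, and its trace $\eta D_hu$ is bounded in $L^2(\R^n)$.

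As $\eta$ and $i$ are arbitrary, $u$ belongs to $H^1_{\rm loc}(B_1\setminus\{0\})$, and by the chain rule so does $f(u)$. Thus $D_hu\to u_{x_i}$ and $D_h(f(u))\to f'(u)u_{x_i}$ in $L^2_{\rm loc}(B_1\setminus\{0\})$. Moreover, $\eta D_hv$ converges weakly in $X$ to $\eta v_{x_i}$, which therefore has trace $\eta u_{x_i}$. By lower semicontinuity,
\begin{equation}\label{eq:derivative}
\int|\nabla(\eta v_{x_i})|^2\dm\le\int v_{x_i}^2|\eta'|^2\dm+\int f'(u)(\eta u_{x_i})^2\dd x.
\end{equation}

\textbf{Step 2.} Let $\omega=x/\rho$. The function $\Phi:=\eta v_\rho=\sum_i\omega_i\,\eta v_{x_i}$ belongs to $X$ and has trace $\eta u_\rho$. Since $v$ is radial in $x$, we have $\eta v_{x_i}=\omega_i\Phi$. From $\sum_i\omega_i^2=1$ and $\sum_i|\nabla\omega_i|^2=(n-1)/\rho^2$ we get
\[
\sum_i|\nabla(\eta v_{x_i})|^2=|\nabla\Phi|^2+(n-1)\frac{\Phi^2}{\rho^2}.
\]
Summing \eqref{eq:derivative} over $i$ therefore gives
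\[
\int|\nabla\Phi|^2\dm+(n-1)\int\frac{\Phi^2}{\rho^2}\dm\le\int v_\rho^2|\eta'|^2\dm+\int f'(u)(\tr\Phi)^2\dd x.
\]
By \eqref{eq:stable} and Lemma~\ref{le:extension}(a), the last term is at most the first one. This proves \eqref{eq:hardy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:decay}]
Let $\gamma=\sqrt{n-1}\ge1$, and define
\[
\eta(\rho):=\min\big\{\rho/r,\ 1,\ (3r/\rho)^{\gamma}\big\}\qquad\text{for }0<\rho\le1/2.
\]
Set $\eta(0)=0$ and $\eta=0$ on $[3/4,\infty)$, and let $\eta$ be affine on $[1/2,3/4]$. Both sides of \eqref{eq:hardy} are finite, because $\eta/\rho$ and $\eta'$ are bounded and $v\in X$. Thus
\[
\int v_\rho^2\Big(\gamma^2\frac{\eta^2}{\rho^2}-|\eta'|^2\Big)\dm\le0.
\]
The expression in parentheses is nonnegative almost everywhere on $(0,1/2)$. On $(r,3r)$, where $\eta=1$, it is at least $(3r)^{-2}$. On $(1/2,3/4)$ it is at least $-16(6r)^{2\gamma}$. Hence
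\[
\frac1{9r^2}\int_{\{r<\rho<3r\}}v_\rho^2\dm\le16(6r)^{2\gamma}\int_{\{1/2<\rho<3/4\}}v_\rho^2\dm,
\]
and Lemma~\ref{le:outer} completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{se:main}

We first add up the oscillations of $u$, and then apply the result to the minimal solutions.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:osc} and Proposition~\ref{pr:decay},
\[
u(r)-u(3r)\le C\|u\|_1\,r^{s-n/2+1+\sqrt{n-1}}=C\|u\|_1\,r^{-\mu_*}\qquad\text{for }0<r\le1/6.
\]
Also $u(1/2)\le C\|u\|_1$, by monotonicity. Given $0<|x|<1$, let $k\ge0$ be the least integer with $3^{-k}/2\le|x|$, so that $3^k\le2/|x|$. Summing over $r=3^{-j}/2$ for $1\le j\le k$, we obtain
\[
u(x)\le u(3^{-k}/2)\le C\|u\|_1\sum_{j=0}^k3^{j\mu_*}.
\]
The sum is at most $C$, $C\log(2/|x|)$ or $C|x|^{-\mu_*}$, according as $\mu_*$ is negative, zero or positive. This is \eqref{eq:main}.
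\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:extremal}]
The minimal solutions $u_\lambda$ are positive in $B_1$, because $\fl u_\lambda\ge\lambda f(0)>0$ there. By the method of moving planes, every positive classical solution of \eqref{eq:P} with a locally Lipschitz nonlinearity is radially decreasing \cite[Theorem~1.1]{FW}. Hence Theorem~\ref{th:main} applies to $u_\lambda$, with nonlinearity $\lambda f$. Its constant does not depend on $\lambda$, and $\|u_\lambda\|_1\le\|u^*\|_1<\infty$. Letting $\lambda\uparrow\lambda^*$, we find that $u^*$ is radially decreasing and satisfies \eqref{eq:main}. This gives (i) and (ii).

It remains to see that the decrease is strict. Otherwise $u^*$ equals a constant $\ell$ in an open annulus $A\subset B_1$. Put $w=u^*-\ell$ and $k=|\cdot|^{-n-2s}$. In $A$, the function $k*w$ is continuous and the equation reads $-c_{n,s}\,k*w=\lambda^*f(\ell)$. So the left-hand side of \eqref{eq:reflection} vanishes if we choose $p<q$ with $pe,qe\in A$. The first factor in the integral is positive and the second is nonnegative, and therefore $u^*(z)=u^*(\bar z)$ for almost every $z$. This is impossible, since the set $\{u^*>0\}=B_1$ is not symmetric about $\partial H$.
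\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} H.~Brezis and J.~L.~V\'azquez, \emph{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 443--469.

\bibitem{CC} X.~Cabr\'e and A.~Capella, \emph{Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. \textbf{238} (2006), 709--733.

\bibitem{CFRS} X.~Cabr\'e, A.~Figalli, X.~Ros-Oton, and J.~Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. \textbf{224} (2020), 187--252.

\bibitem{CSP} X.~Cabr\'e and T.~Sanz-Perela, \emph{A universal H\"older estimate up to dimension 4 for stable solutions to half-Laplacian semilinear equations}, J. Differential Equations \textbf{317} (2022), 153--195.

\bibitem{CS} L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

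\bibitem{CDDS} A.~Capella, J.~D\'avila, L.~Dupaigne, and Y.~Sire, \emph{Regularity of radial extremal solutions for some non-local semilinear equations}, Comm. Partial Differential Equations \textbf{36} (2011), 1353--1384.

\bibitem{FF} M.~M.~Fall and V.~Felli, \emph{Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014), 354--397.

\bibitem{FW} P.~Felmer and Y.~Wang, \emph{Radial symmetry of positive solutions to equations involving the fractional Laplacian}, Commun. Contemp. Math. \textbf{16} (2014), 1350023.

\bibitem{RO} X.~Ros-Oton, \emph{Regularity for the fractional Gelfand problem up to dimension 7}, J. Math. Anal. Appl. \textbf{419} (2014), 10--19.

\bibitem{RS} X.~Ros-Oton and J.~Serra, \emph{The extremal solution for the fractional Laplacian}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 723--750.

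\bibitem{SP} T.~Sanz-Perela, \emph{Regularity of radial stable solutions to semilinear elliptic equations for the fractional Laplacian}, Commun. Pure Appl. Anal. \textbf{17} (2018), 2547--2575; arXiv:1712.08598.

\bibitem{Vil} S.~Villegas, \emph{Sharp estimates for semi-stable radial solutions of semilinear elliptic equations}, J. Funct. Anal. \textbf{262} (2012), 3394--3408.

\bibitem{Xiao} Y.~Xiao, \emph{Universal H\"older estimates for stable solutions to semilinear equations of fractional order}, preprint, arXiv:2610.24727 (2026).

\bibitem{ZZWC} S.~Zhang, T.~Zhong, J.~Wang, and J.~Chen, \emph{Regularity of stable and extremal solutions to fractional MEMS equations}, preprint, arXiv:2612.23683 (2026).

\end{thebibliography}

\end{document}
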